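# A short proof of the hydrodynamic limit for long-range symmetric exclusion with a slow barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardoso, Gonçalves and Jiménez-Oviedo proved that symmetric exclusion on $\mathbb Z$, with finite-variance jumps and a slow barrier, follows the heat equation with no condition, a Robin condition or a Neumann condition at the origin. We give a short proof that treats the three regimes at once and uses no replacement lemma. The boundary condition is read off from a single identity for the time-integrated mean density. The proof also gives convergence without the entropy hypothesis and for general rates across the barrier.

## 1. Results

### 1.1 The model and the known theorem

Let $p$ be a symmetric probability on $\mathbb Z$ with $p(0)=0$, $p(1)>0$ and $\sigma^2=\sum_z z^2p(z)<\infty$. Put $D=\sigma^2/2$ and $m=\sum_{z\ge1}zp(z)$, and fix $T>0$.

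A bond $\{x,y\}$ is *crossing* if $x<0\le y$. We consider symmetric rates $c_n$ such that, for a constant $M\ge1$,

$$
c_n(x,y)=p(y-x)\ \text{ on non-crossing bonds},\qquad 0\le c_n(x,y)\le Mp(y-x)\ \text{ on crossing bonds}. \tag{1}
$$

The diffusively rescaled exclusion process $\eta_t$ on $\{0,1\}^{\mathbb Z}$ has generator

$$
L_nF(\eta)=n^2\sum_{x<y}c_n(x,y)\big(F(\eta^{x,y})-F(\eta)\big),
$$

where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Write $\pi^n_t(G)=\frac1n\sum_x\eta_t(x)G(x/n)$. Initial laws $\mu_n$ are *associated* to a measurable $g:\mathbb R\to[0,1]$ if $\pi_0^n(G)\to\int gG$ in probability for every $G\in C_c(\mathbb R)$.

The *slow-barrier model* of [1] is the following special case. Fix $\alpha>0$, $\beta\ge0$ and a set $\mathcal S$ of crossing bonds. Let $c_n(x,y)=\alpha n^{-\beta}p(y-x)$ on $\mathcal S$, and $c_n(x,y)=p(y-x)$ elsewhere. We call the barrier *complete* if $\mathcal S$ contains every crossing bond with $p(y-x)>0$. This is the condition $\sigma_{\mathcal S}^2=\sigma^2$ of [1].

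Let $\mathbb R^*=\mathbb R\setminus\{0\}$ and $[f]=f(0^+)-f(0^-)$. Primes denote space derivatives on $\mathbb R^*$. The limit equation, with parameter $\kappa\in[0,\infty]$, is

$$
\partial_t\rho=D\rho''\ \text{ on }\mathbb R^*,\qquad \rho_t'(0^+)=\rho_t'(0^-)=\kappa[\rho_t],\qquad\rho_0=g .
$$

The value $\kappa=\infty$ stands for the heat equation on all of $\mathbb R$.

For $\kappa<\infty$, let $\mathcal H=H^1(\mathbb R^*)=H^1(-\infty,0)\oplus H^1(0,\infty)$, and let $\mathcal T$ consist of the functions $\phi_-\mathbf 1_{(-\infty,0)}+\phi_+\mathbf 1_{[0,\infty)}$ with $\phi_\pm\in C_c^\infty(\mathbb R)$. For $\kappa=\infty$, let $\mathcal H=H^1(\mathbb R)$ and $\mathcal T=C_c^\infty(\mathbb R)$. As in [1], a *weak solution* is a measurable $\rho:[0,T]\times\mathbb R\to[0,1]$ with the following two properties.

**(W1)** $\rho-a\in L^2(0,T;\mathcal H)$ for some $a\in(0,1)$.

**(W2)** For every $t\in[0,T]$ and every $G$ that is a polynomial in time with coefficients in $\mathcal T$,

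$$
\int\rho_tG_t-\int gG_0=\int_0^t\Big\{\int\rho_s(\partial_sG_s+DG_s'')+D[\rho_sG_s']-D\kappa[\rho_s][G_s]\Big\}\,ds .
$$

The last two terms are omitted when $\kappa=\infty$.

**Theorem A** (the main theorem of [1]). *Consider the slow-barrier model. Let $\mu_n$ be associated to $g$. Suppose that the relative entropy satisfies $H(\mu_n|\nu_a)\le Cn$, where $\nu_a$ is the Bernoulli product measure of some density $a\in(0,1)$. Put*

$$
\kappa=\begin{cases}\infty&\text{if the barrier is not complete, or if }\beta<1,\\ 2m\alpha/\sigma^2&\text{if it is complete and }\beta=1,\\ 0&\text{if it is complete and }\beta>1.\end{cases}
$$

*Then there is a unique weak solution $\rho$, and $\pi^n_t(G)\to\int\rho_tG$ in probability for every $t\in[0,T]$ and $G\in C_c(\mathbb R)$.*

### 1.2 Previous work

The phase transition for a nearest-neighbour slow bond is due to Franco, Gonçalves and Neumann [3, 4].

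The only proof of Theorem A known to me is that of [1], by the entropy method. It proves tightness in path space, and obtains replacement lemmas and energy estimates from the Feynman–Kac formula. It expands the generator in a boundary layer, identifies the limit separately with and without a barrier, and proves uniqueness by approximating test functions.

The sequel [2] treats power-law jumps in any dimension, again by the entropy method. It weakens or removes the entropy hypothesis in regimes that give no boundary condition or a Neumann condition. It explicitly leaves this extension open in the one-dimensional Robin case $\beta=1$, for lack of a uniqueness theorem.

Another general method, due to Nagy [5] and developed by Faggionato [6, 7], uses duality to reduce symmetric exclusion to a single random walk. It needs a limit theorem for that walk as input. Such theorems are available for stationary ergodic environments (see [7]) and for a nearest-neighbour slow bond [8]. Neither covers the present model.

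### 1.3 What is new

We work with the limit equation integrated in time. An *integrated solution* is a measurable $\rho:[0,T]\times\mathbb R\to[0,1]$ such that, for every $t\in[0,T]$, the function $U_t=\int_0^t\rho_s\,ds$ satisfies

$$
DU_t''=\rho_t-g\quad\text{in the sense of distributions on }\mathbb R^*, \tag{2}
$$

$$
U_t'(0^+)=U_t'(0^-)=\kappa[U_t]. \tag{3}
$$

By (2), $U_t$ has a version with a Lipschitz derivative on each half-line, so (3) makes classical sense. For $\kappa=\infty$, (3) means $[U_t']=[U_t]=0$. Solutions are identified if, for every $t$, they agree almost everywhere.

**Theorem B.** *Assume (1), and assume that the rescaled total conductance of the barrier converges:*

$$
b_n:=n\sum_{x<0\le y}c_n(x,y)\longrightarrow D\kappa\in[0,\infty].
$$

*For every measurable $g:\mathbb R\to[0,1]$ there is a unique integrated solution $\rho$. If $\mu_n$ is associated to $g$, then $\pi^n_t(G)\to\int\rho_tG$ in probability for every $t\in[0,T]$ and $G\in C_c(\mathbb R)$.*

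Theorem B has no entropy hypothesis, so it covers the Robin case left open in [2]. We prove it in Sections 2–4 and deduce all of Theorem A in Section 5.

The main contribution is the short proof. We test the discrete equation only against functions that are constant on each side of the origin near it. There is then no boundary layer, and the barrier enters through one number, the integrated current $J_n$. We show that $J_n\to DU_t'(0^\pm)$ and that $J_n=b_n[U_t]+o(1+b_n)$. These two facts give (3) in every regime.

Some ingredients are borrowed. Lemma 5 is the Nagy–Faggionato reduction. Lemma 1 is a localized form of Oleinik's uniqueness argument, whose global form is used in [1]. Test functions with zero derivative at the barrier are used for the Neumann regime in [2]. Step 2 of Section 5 follows the static estimate of [1], which is credited there to Jara. Everything we need from these sources is proved below.

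Besides textbook analysis, we use only the construction of the process, Dynkin's formula, the entropy inequality and Hoeffding's lemma.

## 2. Notation and uniqueness

The letters $x,y,z$ denote integers, and $u,v$ denote real numbers. We identify a function $f$ on $\mathbb Z$ with the step function $u\mapsto f(\lfloor nu\rfloor)$. The pairing $\langle f,h\rangle=\int fh$ and the norms $\|\cdot\|_q$ refer to Lebesgue measure. For $\phi$ on $\mathbb R$ put $\phi^n(x)=\phi(x/n)$, so that $\pi_t^n(G)=\langle\eta_t,G^n\rangle$.

We write $C_c^\infty(\mathbb R^*)$ for the smooth functions with compact support not containing $0$. They are dense in $L^1(\mathbb R)$. Let $\mathcal K=\{f\in L^\infty(\mathbb R):0\le f\le1\}$, with weak-$*$ convergence denoted by $\rightharpoonup$. This space is compact and metrizable.

The one-particle generator is

$$
A_nf(x)=n^2\sum_yc_n(x,y)\big(f(y)-f(x)\big).
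$$

It is bounded on $\ell^1$ and on $\ell^\infty$, and $\langle A_nf,h\rangle=\langle f,A_nh\rangle$ for $f\in\ell^\infty$ and $h\in\ell^1$. The Markov semigroup $e^{tA_n}$ preserves $[0,1]$-valued functions.

There are exactly $z$ crossing bonds of length $z$. Hence, for every $\delta>0$,

$$
\tau_n(\delta):=n\sum_{\substack{x<0\le y\\y-x>\delta n}}p(y-x)\le\frac1\delta\sum_{z>\delta n}z^2p(z)\longrightarrow0 . \tag{4}
$$

Suppose that $U$ has a Lipschitz derivative on each half-line, and that $\phi$ is compactly supported and smooth up to $0^\pm$. Integration by parts gives Green's formula

$$
\int(U\phi''-U''\phi)=[U'\phi]-[U\phi']. \tag{5}
$$

Finally, fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,2]$. For $R\ge1$ put $\chi_R(u)=\chi(u/R)$. Then $\|\chi_R''\|_1=\|\chi''\|_1/R$.

**Lemma 1.** *There is at most one integrated solution.*

*Proof.* Let $w$ be the difference of two solutions, and let $W_t=\int_0^tw_s\,ds$. Then $|W_t|\le T$ and $DW_t''=w_t$. By (3), $[W_tW_t']\ge0$. Integrating by parts on each half-line,

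$$
\int\chi_RW_tW_t''=-[W_tW_t']-\int\chi_R(W_t')^2+\frac12\int\chi_R''W_t^2\le\frac{T^2\|\chi''\|_1}{2R}.
$$

Since $W_t^2=2\int_0^tW_sw_s\,ds$, we get $\int\chi_RW_t^2\le DT^3\|\chi''\|_1/R$. Letting $R\to\infty$ gives $W_t=0$. Therefore $w_t=DW_t''=0$ for every $t$. ∎

## 3. The mean density

Let $h_n:\mathbb Z\to[0,1]$ be arbitrary, and put $\rho^n_t=e^{tA_n}h_n$. We need one consistency estimate and one energy estimate.

**Lemma 2.** *If $\psi\in C^\infty(\mathbb R)$ and $\psi'\in C_c^\infty(\mathbb R^*)$, then $A_n\psi^n\to D\psi''$ in $L^1$.*

*Proof.* Put $\Delta_zf(x)=n^2(f(x+z)+f(x-z)-2f(x))$. The generator without a barrier is $K_n=\sum_{z\ge1}p(z)\Delta_z$.

For fixed $z$, Taylor's formula gives $\Delta_z\psi^n\to z^2\psi''$ uniformly. The supports stay bounded, so the convergence also holds in $L^1$. Moreover $\Delta_zf(x)=\sum_{i,j=0}^{z-1}\Delta_1f(x+i-j)$, so

$$
\|\Delta_z\psi^n\|_1\le z^2\|\Delta_1\psi^n\|_1\le C_\psi z^2 .
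$$

Dominated convergence in $z$ gives $K_n\psi^n\to D\psi''$ in $L^1$.

The operator $A_n-K_n$ involves only crossing bonds. Choose $\delta>0$ with $\psi$ constant on $[-\delta,\delta]$. Crossing bonds of length at most $\delta n$ then contribute nothing, so by (4),

$$
\|(A_n-K_n)\psi^n\|_1\le4M\|\psi\|_\infty\,\tau_n(\delta)\to0. \qquad ∎
$$

Put $\nabla_nf(x)=n(f(x+1)-f(x))$ for $x\ne-1$, and $\nabla_nf(-1)=0$.

**Lemma 3.** *For $a\in[0,1]$, $R\ge1$ and $t\le T$,*

$$
\int_{-R}^R(\rho^n_t-a)^2+p(1)\int_0^t\!\!\int_{-R}^R(\nabla_n\rho_s^n)^2\le\langle(h_n-a)^2,\chi_R^n\rangle+T\|A_n\chi_R^n\|_1 . \tag{6}
$$

*For fixed $R$, the right side is bounded in $n$.*

*Proof.* The function $f=\rho^n-a$ satisfies $|f|\le1$ and $\partial_tf=A_nf$. Hence

$$
\partial_tf^2(x)=A_n(f^2)(x)-n^2\sum_yc_n(x,y)\big(f(y)-f(x)\big)^2\le A_n(f^2)(x)-p(1)\big(\nabla_nf(x)\big)^2 .
$$

Pair this with $\chi_R^n$, move $A_n$ onto $\chi_R^n$, and integrate in time. This gives (6). The last assertion follows from Lemma 2 with $\psi=\chi_R$. ∎

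**Proposition 4.** *Suppose that $b_n\to D\kappa\in[0,\infty]$ and $h_n\rightharpoonup g$. Then an integrated solution $\rho$ exists, and $\rho_t^n\rightharpoonup\rho_t$ for every $t\in[0,T]$.*

*Proof.* By Lemma 1, it is enough to show that every subsequence has a further subsequence that converges, for all $t$, to an integrated solution. Put $U_t^n=\int_0^t\rho_s^n\,ds$. Then $0\le U^n_t\le T$ and

$$
\rho^n_t-h_n=A_nU_t^n .
$$

*Step 1: compactness.* If the bond $\{x,y\}$ is not crossing, then $U^n_t(y)-U^n_t(x)=\int_0^t\int_{x/n}^{y/n}\nabla_n\rho^n_s$. So (6) and the Cauchy–Schwarz inequality give

$$
|U_t^n(u)-U_s^n(v)|\le|t-s|+C_R\big(|u-v|+1/n\big)^{1/2} \tag{7}
$$

whenever $u,v$ are both in $[-R,0)$ or both in $[0,R]$. Apply the Arzelà–Ascoli theorem to the linear interpolations on each half-line. Along a subsequence, $U^n$ converges to some $U$, uniformly on bounded subsets of $[0,T]\times\mathbb R$. The limit satisfies (7) without the term $1/n$.

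*Step 2: the equation and the current.* Call $\phi$ *flat* if it is compactly supported, smooth on $\mathbb R^*$, and constant on each of $(-\delta,0)$ and $[0,\delta)$ for some $\delta>0$. A flat function has the form $\phi=\psi+[\phi]\mathbf 1_{[0,\infty)}$, with $\psi$ as in Lemma 2. By symmetry of $A_n$,

$$
\langle\rho_t^n-h_n,\phi^n\rangle=\langle U_t^n,A_n\psi^n\rangle-[\phi]\,J_n(t), \tag{8}
$$

where

$$
J_n(t):=-\langle U_t^n,A_n\mathbf 1_{[0,\infty)}\rangle=n\sum_{x<0\le y}c_n(x,y)\big(U_t^n(y)-U_t^n(x)\big).
$$

By Lemma 2, the first term on the right of (8) tends to $D\langle U_t,\phi''\rangle$.

First take $\phi\in C_c^\infty(\mathbb R^*)$, so that $[\phi]=0$. These functions are dense in $L^1$. Hence (8) shows that, for every $t$, $\rho^n_t$ converges in $\mathcal K$ to some $\rho_t$, and that $DU_t''=\rho_t-g$ on $\mathbb R^*$. In particular $t\mapsto\rho_t$ is continuous in $\mathcal K$, so $\limsup_{k\to\infty}k\int_u^{u+1/k}\rho_t$ is a jointly measurable version of $\rho$. Bounded convergence gives $U_t=\int_0^t\rho_s\,ds$. This proves (2).

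Now fix $t$. Taking a flat $\phi$ with $[\phi]=1$ in (8) shows that $J_n(t)$ has a finite limit $J$. For every flat $\phi$, the limit of (8), together with (2) and (5), gives

$$
[\phi]\,J=D\int(U_t\phi''-U_t''\phi)=D[U_t'\phi].
$$

The values $\phi(0^+)$ and $\phi(0^-)$ are arbitrary. Therefore

$$
DU_t'(0^+)=DU_t'(0^-)=J. \tag{9}
$$

*Step 3: the boundary condition.* By the definitions of $J_n$ and $b_n$,

$$
J_n(t)-b_n[U_t]=n\sum_{x<0\le y}c_n(x,y)\Big(U^n_t(y)-U^n_t(x)-[U_t]\Big).
$$

Let $0<\delta<1$. By Step 1, the expression in parentheses is at most $2C_1\sqrt\delta+o(1)$ in absolute value, uniformly over bonds of length at most $\delta n$. On the remaining bonds it is at most $2T$ in absolute value. Thus

$$
|J_n(t)-b_n[U_t]|\le b_n\big(2C_1\sqrt\delta+o(1)\big)+2TM\tau_n(\delta).
$$

Since $\delta$ is arbitrary, (4) gives

$$
J_n(t)=b_n[U_t]+o(1+b_n).
$$

If $\kappa<\infty$, this says that $J=D\kappa[U_t]$. If $\kappa=\infty$, we divide by $b_n$ and get $[U_t]=0$, because $J$ is finite. In both cases, (9) now gives (3). ∎

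## 4. The particle system

We use the standard construction of the process [9, Theorem I.3.9 and Chapter VIII], which applies because $\sup_x\sum_yc_n(x,y)<\infty$. The domain of its generator contains every continuous function whose oscillations in the individual coordinates are summable. In particular, for $f\in\ell^1$, it contains $F(\eta)=\langle\eta,f\rangle$ and $F^2$.

**Lemma 5.** *For any initial law and any $G\in C_c(\mathbb R)$,*

$$
\mathbb E\Big[\big(\pi_t^n(G)-\langle e^{tA_n}\eta_0,G^n\rangle\big)^2\Big]\le\frac{\|G^n\|_2^2}{2n}.
$$

*Proof.* An exchange across $\{x,y\}$ changes $F(\eta)=\langle\eta,f\rangle$ by $\frac1n(\eta(x)-\eta(y))(f(y)-f(x))$. Hence $L_nF=\langle\eta,A_nf\rangle$, and

$$
L_n(F^2)-2FL_nF\le\sum_{x<y}c_n(x,y)\big(f(y)-f(x)\big)^2=-\frac1n\langle f,A_nf\rangle. \tag{10}
$$

Take $f_s=e^{(t-s)A_n}G^n$, so that $\partial_sf_s=-A_nf_s$. By Dynkin's formula [10, Appendix 1], $N_s=\langle\eta_s,f_s\rangle$ is a martingale. Its predictable quadratic variation is the time integral of the left side of (10), with $f=f_s$. Therefore

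$$
\mathbb E\big[(N_t-N_0)^2\big]\le-\frac1n\int_0^t\langle f_s,A_nf_s\rangle\,ds=\frac{\|f_t\|_2^2-\|f_0\|_2^2}{2n}\le\frac{\|G^n\|_2^2}{2n}.
$$

Finally, $N_t=\pi^n_t(G)$, and $N_0=\langle e^{tA_n}\eta_0,G^n\rangle$ by symmetry. ∎

**Proof of Theorem B.** The cell averages $g_n(x)=n\int_{x/n}^{(x+1)/n}g$ satisfy $g_n\rightharpoonup g$. So Proposition 4 and Lemma 1 give a unique integrated solution $\rho$.

Since $C_c(\mathbb R)$ is dense in $L^1$, association means that $\eta_0\to g$ in probability in $\mathcal K$. Fix a metric $d$ on $\mathcal K$. Choose $\varepsilon_n\to0$ such that the sets $B_n=\{\eta:d(\eta,g)\le\varepsilon_n\}$ satisfy $\mu_n(B_n)\to1$. Proposition 4 applies to every sequence $h_n\in B_n$. Hence

$$
\sup_{\eta\in B_n}\big|\langle e^{tA_n}\eta,G^n\rangle-\langle\rho_t,G\rangle\big|\longrightarrow0 .
$$

Lemma 5 and Chebyshev's inequality finish the proof. ∎

## 5. Proof of Theorem A

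It remains to compute $\kappa$ and to match the two notions of solution.

*Step 1: the value of $\kappa$.* The slow-barrier model satisfies (1) with $M=\max(1,\alpha)$. If the barrier is complete, then $b_n=\alpha m\,n^{1-\beta}$. Otherwise some crossing bond $\{x,y\}\notin\mathcal S$ has $p(y-x)>0$, and $b_n\ge np(y-x)\to\infty$. So Theorem B applies with the stated $\kappa$. Let $\rho$ be the integrated solution.

*Step 2: $g-a\in L^2$.* This is the only use of the entropy hypothesis. The entropy inequality states that $E_\mu F\le H(\mu|\nu)+\log E_\nu e^F$ for bounded $F$. Hoeffding's lemma gives $\log E_{\nu_a}e^{\lambda(\eta(x)-a)}\le\lambda^2/8$ for all real $\lambda$.

Apply these to $F=\sum_xG(x/n)(\eta(x)-a)$ with $G\in C_c(\mathbb R)$. Dividing by $n$ and letting $n\to\infty$, we obtain

$$
\int(g-a)G\le C+\frac18\int G^2 .
$$

By approximation, this holds for every bounded measurable $G$ with compact support. The choice $G=4(g-a)\mathbf 1_{[-R,R]}$ gives $\int_{-R}^R(g-a)^2\le C/2$ for every $R$.

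*Step 3: $\rho$ satisfies (W1).* Use (6) with $h_n=g_n$, the cell averages of $g$. By Jensen's inequality and Lemma 2, the upper limit of its right side is at most

$$
E:=\|g-a\|_2^2+DT\|\chi''\|_1 ,
$$

which does not depend on $R$.

By Proposition 4, $\rho_t^n\rightharpoonup\rho_t$ for every $t$. Summation by parts, against smooth functions supported away from $u=0$, identifies every weak limit of $\nabla_n\rho^n$ in $L^2([0,T]\times[-R,R])$ as $\rho'$. Using weak lower semicontinuity and then letting $R\to\infty$, we get

$$
\sup_{t\le T}\|\rho_t-a\|_2^2\le E,\qquad p(1)\int_0^T\|\rho_t'\|_2^2\,dt\le E .
$$

So $\rho-a\in L^2(0,T;H^1(\mathbb R^*))$, which is (W1) when $\kappa<\infty$.

Any bounded $\rho$ with this regularity that satisfies (2) also satisfies

$$
U_t(0^\pm)=\int_0^t\rho_s(0^\pm)\,ds. \tag{11}
$$

To see this, average $U_t=\int_0^t\rho_s\,ds$ over $(0,\varepsilon)$ or $(-\varepsilon,0)$, and let $\varepsilon\to0$ using bounded convergence.

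If $\kappa=\infty$, then $[U_t]=0$ for all $t$, so (11) gives $[\rho_s]=0$ for almost every $s$. A function in $H^1(\mathbb R^*)$ with no jump at $0$ belongs to $H^1(\mathbb R)$, with the same norm. Thus (W1) holds in this case too.

*Step 4: a function satisfying (W1) satisfies (W2) if and only if it is an integrated solution.* It suffices to check (W2) for time-independent $G=\phi\in\mathcal T$. Indeed, that case makes $t\mapsto\langle\rho_t,\phi\rangle$ absolutely continuous, and the product rule then gives (W2) for $G_t=t^k\phi$.

For $\phi\in C_c^\infty(\mathbb R^*)$, (W2) is exactly (2). So both notions include (2), and we may assume it.

If $\kappa<\infty$, then by (2) and (11), condition (W2) for $\phi$ reads

$$
\int U_t''\phi=\int U_t\phi''+[U_t\phi']-\kappa[U_t][\phi].
$$

By (5), this is $[U_t'\phi]=\kappa[U_t][\phi]$. It holds for all $\phi\in\mathcal T$ exactly when (3) holds.

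If $\kappa=\infty$, then (W1) and (11) give $[U_t]=0$. By (5), condition (W2) for $\phi$ reads $[U_t']\,\phi(0)=0$. Again it holds for all $\phi\in\mathcal T$ exactly when (3) holds.

*Conclusion.* By Steps 3 and 4, the integrated solution $\rho$ is a weak solution. By Step 4, every weak solution is an integrated solution, so it equals $\rho$ by Lemma 1. Theorem B gives the convergence. ∎

**Remark (uniformity in time).** In both theorems, $\sup_{t\le T}|\pi_t^n(G)-\int\rho_tG|\to0$ in probability. By approximation in $L^1$, it suffices to take $G\in C_c^\infty(\mathbb R^*)$. Dynkin's formula writes $\pi^n_t(G)-\pi^n_0(G)$ as a drift plus a martingale. The drift has Lipschitz constant at most $\|A_nG^n\|_1$, which is bounded by Lemma 2. The martingale has variance $O(1/n)$ by (10). Doob's inequality and convergence on a finite grid of times give the claim.
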